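\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lf}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\Nc}{\mathcal N}
\newcommand{\q}{/\!\!/}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Invariants of orthogonal modules of defect one and the Chevalley involution}
\author{Claude}
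\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group and let $V$ be a $G$-module. The defect of $V$ is the difference between the dimension of the null cone and that of a generic fiber of $V\to V\q G$. We prove that if $V$ is orthogonal of defect at most one, then $V\q G$ is an affine space or a hypersurface. This is the orthogonal case of a conjecture made by Panyushev in 1995. It settles in full his conjecture on the coisotropy representations of affine homogeneous spaces of complexity one. For these representations we show moreover that the quotient is an affine space or a double cover of one, with covering involution induced by a Chevalley involution of $G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
The ground field is $\C$. Let $G$ be a connected reductive group and let $V$ be a finite-dimensional $G$-module. Set $Z:=V\q G$ and $d:=\dim Z$. Denote by $\pi\colon V\to Z$ the quotient morphism, by $o$ the point $\pi(0)$, and by $\Nc(V):=\pi^{-1}(o)$ the null cone. No fiber of $\pi$ has larger dimension than the null cone, and the \emph{defect} of $V$ is
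$$\df V:=\dim \Nc(V)-(\dim V-d).$$
We say that $V$ \emph{satisfies the hypersurface condition} if $\C[V]^G$ is generated by at most $d+1$ elements, that is, if $Z$ is an affine space or a hypersurface.

Popov conjectured in \cite{Po} that $Z$ is an affine space when the defect is zero. For defect one, some restriction on $V$ is needed: the $\C^*$-module with weights $1,1,-k$ has defect one and $d=2$, while its invariants require $k+1$ generators. Panyushev proposed the following statement in \cite{P95}; see also \cite[Conjecture 4.1]{P24}.

\begin{conj}\label{cA}
A self-dual $G$-module of defect one satisfies the hypersurface condition.
\end{conj}

A main source of such modules is the following. Let $M$ be a connected reductive group containing $G$. The annihilator $\m$ of $\g$ in $(\operatorname{Lie}M)^*$ is the \emph{coisotropy representation} of $M/G$. It is an orthogonal $G$-module, and its defect is at most the \emph{complexity} of $M/G$, that is, the minimal codimension of an orbit of a Borel subgroup of $M$ \cite[Proposition 3.6]{P95}. The next conjecture was also made in \cite{P95}, and it is Conjecture 4.2 of \cite{P24}.

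\begin{conj}\label{cB}
If $M/G$ has complexity one, then $\m$ satisfies the hypersurface condition.
\end{conj}

\subsection{Known results}
Popov's conjecture was checked for simple groups \cite{S78}, for irreducible modules of semisimple groups \cite{Li}, and for tori \cite{We}. If $M/G$ has complexity zero, then $\m\q G$ is an affine space \cite{P90}.

The closest earlier work is \cite{P24}. There Panyushev verifies Conjecture \ref{cB} when $M$ is simple, and when $G$ is embedded diagonally in $M=M_1\times G$ with $M_1$ simple. The verification is case by case and rests on the classification of these pairs.

The variety $\m\q G$ is a Poisson variety, and Losev proved that the fibers of its invariant moment map are normal and Cohen--Macaulay \cite{Lo}. In complexity one these fibers are surfaces, which suggests another approach to Conjecture \ref{cB}. A general orthogonal module comes with no such map, and we do not use this theory.

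\subsection{Main results}
Recall that a module is \emph{orthogonal} if it has an invariant nondegenerate symmetric bilinear form.

\begin{theorem}\label{tA}
Let $V$ be an orthogonal module of a connected reductive group. If $\df V\leq 1$, then $V$ satisfies the hypersurface condition.
\end{theorem}

A self-dual module is orthogonal if and only if each irreducible symplectic module occurs in it with even multiplicity. So Theorem \ref{tA} gives Conjecture \ref{cA} for the complexified real representations of all compact connected groups. This includes all modules $U\oplus U^*$, and all self-dual modules of groups without irreducible symplectic modules, such as products of tori and adjoint groups. The remaining self-dual modules are not treated here (cf.\ Subsection \ref{s63}).

The proof goes through a more precise statement under a numerical hypothesis. Let $T$ be a maximal torus of $G$ and let $H$ be a generic stabilizer of the orthogonal module $V$.

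\begin{defi}
The \emph{excess} of $V$ is $e(V):=\frac12\,(d-\dim V^T-\rk G+\rk H)$.
\end{defi}

The excess is a nonnegative integer (cf.\ Subsection \ref{s23}). It is closely related to Schwarz's upper bound for the dimension of the null cone \cite[Proposition 2.10]{S78}.

\begin{theorem}\label{tB}
Let $V$ be an orthogonal $G$-module with $e(V)\leq 1$, and set $R:=\C[V]^G$. There is $\sigma\in \mathrm O(V)$, with $\sigma^2=1$ and inducing a Chevalley involution of $G$, such that $R^\sigma$ is a polynomial algebra. Moreover, either $R=R^\sigma$, or $R=R^\sigma\oplus\delta R^\sigma$ for some homogeneous $\delta$ with $\delta^2\in R^\sigma$.
\end{theorem}

\begin{coro}\label{cC}
Conjecture {\rm\ref{cB}} holds. More precisely, if $M/G$ has complexity one, then the conclusion of Theorem {\rm\ref{tB}} holds for $V=\m$.
\end{coro}

\subsection{Outline of the proof of Theorem \ref{tA}}
Say that $V$ \emph{has boundary} if $Z$ has a Luna stratum of codimension one. In that case the logarithmic gradient of a suitable invariant is a locally nilpotent derivation of $R$, and its exponential moves $o$. So the singularity of $Z$ at $o$ also occurs at another point, where it is described by a slice representation. The group of this slice may be disconnected, but a purity argument allows us to replace it by its identity component. This reduces the theorem to modules without boundary.

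For a module without boundary, we show that defect at most one implies excess at most one. In a minimal counterexample, any two lines spanned by weights would be exchanged by a reflection, and the few possibilities are easily excluded.

It remains to prove Theorem \ref{tB}. We extend $G$ by a Chevalley involution and show that the nonprincipal locus for the extended group has pure codimension one. The derivation above then shows that the quotient by the extended group is smooth.

Chevalley involutions were used in the study of spherical spaces by Akhiezer and Vinberg \cite{AV}. Involutions acting as reflections on orbit spaces play an important role in the work of Gorodski and Lytchak \cite{GL}.

\subsection{}
Section \ref{s2} collects facts on orthogonal modules, and Section \ref{s3} treats modules with boundary. Theorem \ref{tB} is proved in Section \ref{s4} and Theorem \ref{tA} in Section \ref{s5}. Section \ref{s6} contains the proof of Corollary \ref{cC} and some examples.

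\section{General facts on orthogonal modules}\label{s2}

In this section and the next, $L$ is a reductive group, not necessarily connected, and $V$ is an orthogonal $L$-module with form $\langle\,,\rangle$. The symbols $R$, $Z$, $\pi$, $o$, $d$ and $\df V$ refer to $L$. Set
$$b(L):=\tfrac12(\dim L+\rk L),\qquad u(L):=\tfrac12(\dim L-\rk L).$$
A vector is \emph{polystable} if its orbit is closed.

\subsection{}
We use the following standard results.

\smallskip\noindent
(F1) A maximal compact subgroup of $L$ preserves a real form of $V$ on which $\langle\,,\rangle$ is positive definite. This defines complex conjugations on $V$ and $Z$. Generic vectors of $V$ are polystable \cite{L1}.

\smallskip\noindent
(F2) (Luna's slice theorem \cite{L2}; see also \cite{S80}.) Let $v$ be polystable. Then $L_v$ is reductive and $V=\lf v\oplus N$ for an $L_v$-module $N$, the \emph{slice} at $v$. It is orthogonal, because $V$, $\lf$ and $\lf_v$ are. The pointed varieties $(Z,\pi(v))$ and $(N\q L_v,o)$ are isomorphic in the \'etale topology, and $\pi^{-1}(\pi(v))\simeq L\times_{L_v}\Nc(N)$.

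The conjugacy classes of the groups $L_v$ define the \emph{strata} of $Z$, and the above isomorphism respects the strata. The stratum of $\pi(v)$ has dimension $\dim N^{L_v}$ and closure $\pi(V^{L_v})$.

The open stratum is called \emph{principal}, and so are the polystable vectors over it. We write $Z_{\rm np}$ for its complement. A polystable vector is principal if and only if its slice is a trivial module. Its stabilizer $H$ is then a generic stabilizer of $V$, and $d=\dim V-\dim L+\dim H$. The generic stabilizer of any slice is conjugate to $H$ in $L$.

\smallskip\noindent
(F3) (Luna \cite{L3}.) Let $A$ be a reductive subgroup of $L$, and let $L'$ be its normalizer or the identity component of its centralizer. Then $V^A\q L'\to Z$ is finite, and a vector of $V^A$ is polystable for $L$ if and only if it is so for $L'$.

\smallskip\noindent
(F4) (See \cite{KR}.) If $\theta$ is an automorphism of $L$ with $\theta^2=1$, then $\dim\lf^\theta\geq u(L)$. Equality holds if and only if $\theta=-1$ on some Cartan subalgebra of $\lf$.

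\begin{lemma}\label{ldef}
If $N$ is the slice at a polystable vector $v$, then $\df N\leq\df V$, both for $L_v$ and for $L_v^0$.
\end{lemma}

\begin{proof}
The two groups have the same null cone in $N$, and both quotients of $N$ have dimension $d$. By (F2), $\dim L/L_v+\dim\Nc(N)\leq\dim\Nc(V)$, while $\dim L/L_v+\dim N=\dim V$.
\end{proof}

\begin{lemma}\label{ldiv}
Let $Y$ be a closed subset of $Z$, with complex conjugate $\overline Y$.

{\rm(i)} If $Y$ has codimension at least $2$, then so has $\pi^{-1}(Y)$.

{\rm(ii)} If $Y$ is a conical prime divisor, then $Y\cup\overline Y$ is the zero set of a homogeneous element of $R$.
\end{lemma}

\begin{proof}
Suppose that $Y\neq Z$ and that $\pi^{-1}(Y)$ contains a prime divisor $E_1$. Then $E:=LE_1$ is a hypersurface, and its reduced equation $\delta$ is a semi-invariant. The polynomial $\bar\delta(v):=\overline{\delta(\bar v)}$ is a semi-invariant of the inverse character. So $\delta\bar\delta$ is in $R$, and its zero set in $Z$ is the union of $\pi(E)$ and its conjugate. Hence $\pi(E)$ has codimension one, which proves (i).

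In (ii), $Y$ is a component of the zero set of a nonzero element of $R$. Since $\pi$ is surjective, some prime divisor $E_1$ dominates $Y$. It is conical, and $\delta\bar\delta$ is the required function.
\end{proof}

\subsection{}
As in the introduction, $V$ \emph{has boundary} if $Z_{\rm np}$ has a component of codimension one. The first assertion below is known (see for instance \cite{GL}); we include a proof.

\begin{lemma}\label{lnb}
Suppose that $V$ has no boundary.

{\rm(i)} The generic stabilizer $H$ acts trivially on $V$.

{\rm(ii)} The slice $N$ at a polystable vector $v$ has no boundary, either for $L_v$ or for $L_v^0$.
\end{lemma}

\begin{proof}
(i) Let $V_1$ and $\mathfrak p$ be the sums of the nontrivial $H$-isotypic components of $V$ and of $\lf/\h$. For $w$ in $V^H$, let $\varphi(w)$ be the determinant of the map $\mathfrak p\to V_1$, $x\mapsto xw$. This map is bijective for principal $w$, since the slice at $w$ is trivial. So $\varphi$ is a nonzero homogeneous polynomial of degree $\dim V_1$. As $\mathfrak p$ and $V_1$ are orthogonal $N_L(H)$-modules, $\varphi^2$ is invariant under $N_L(H)$.

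If $V_1\neq0$, then $\varphi^2$ vanishes on a divisor of $V^H\q N_L(H)$. The closed orbits over this divisor have stabilizers in $L$ of dimension greater than $\dim H$. The morphism $V^H\q N_L(H)\to Z$ is finite and surjective, so $V$ has boundary, a contradiction.

(ii) For $L_v$ this follows from (F2), since the strata of $N\q L_v$ are conical. By (i), $L_v$ acts freely, modulo its kernel, over the principal stratum of $N\q L_v$. So the preimage of this stratum under the finite morphism $N\q L_v^0\to N\q L_v$ consists of principal points.
\end{proof}

\begin{lemma}\label{lfree}
Consider a stratum that is dense in a component of $Z_{\rm np}$ of codimension $c\geq2$. Let $v$ be a polystable vector over it, and write its slice as $N=N^{L_v}\oplus N'$.

{\rm(i)} The generic stabilizer of $N'$ is the kernel of the action of $L_v$.

{\rm(ii)} A semisimple element of $L_v$ acts on $N'$ either trivially or without nonzero fixed vector. In particular, the image of $L_v$ in $\mathrm{GL}(N')$ has rank at most one.
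\end{lemma}

\begin{proof}
The slice depends only on the stratum, so we may assume that $\pi(v)$ lies on no other component of $Z_{\rm np}$. Then $N'\q L_v$ has dimension $c$, and $o$ is its only nonprincipal point. So (i) follows from Lemma \ref{lnb}.

If a semisimple element fixes a nonzero vector of $N'$, then it fixes a nonzero polystable one, by (F1) and (F3). That vector is principal, so the element acts trivially. Finally, in a torus of rank at least two acting faithfully, the kernel of a weight contains a nontrivial element with a nonzero fixed vector.
\end{proof}

\subsection{}\label{s23}
Let $T$ be a maximal torus of $L$. Set $n(V):=\frac12(\dim V-\dim V^T)$, which is half the number of nonzero weights of $V$, counted with multiplicities. The excess is defined as in the introduction, and
\begin{equation}\label{eexc}
e(V)=n(V)-b(L)+b(H).
\end{equation}
It does not change if $L$ is replaced by $L^0$ or by its image in $\mathrm{GL}(V)$, or if a trivial summand is removed.

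\begin{lemma}\label{ladd}
Suppose that $L=G$ is connected. Let $S$ be a subtorus of $T$ with centralizer $G^S$. Let $v$ be a principal vector of the $G^S$-module $V^S$, and let $N$ be the slice of $V$ at $v$.

{\rm(i)} If $T_v$ is a maximal torus of $G_v$ containing $S$, then $N^S=N^{T_v}$.

{\rm(ii)} We have $e(V)=e(V^S)+e(N)$, for the groups $G$, $G^S$ and $G_v$ respectively.

{\rm(iii)} We have $e(V)\geq0$.
\end{lemma}

\begin{proof}
(i) By (F3), $v$ is polystable for $G$. The slice of $V^S$ at $v$ is $N^S$. It is a trivial module for $G_v\cap G^S$, and this group contains $T_v$.

(ii) Set $d_S:=\dim N^S=\dim V^S\q G^S$. The group $G_v\cap G^S$ has the same rank as $G_v$. Hence
$$2e(V^S)=d_S-\dim V^T-\rk G+\rk G_v,\qquad 2e(N)=d-d_S-\rk G_v+\rk H .$$

(iii) Argue by induction on $\dim G$. We may assume that $V^G=0\neq V$. Let $S$ be the identity component of the kernel of a nonzero weight. Then $v\neq0$, so $\dim G_v<\dim G$ and $e(N)\geq0$.

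The group $G^S$ acts on $V^S$ through a group of rank one, for which $b$ equals $1$ or $2$. Since $n(V^S)\geq1$, formula \eqref{eexc} gives $e(V^S)\geq0$, except perhaps when $b=2$ and $n(V^S)=1$. In that case $V^S$ is the sum of the adjoint module of $\mathrm{SL}_2$ and a trivial module, and $e(V^S)=0$.
\end{proof}

\section{Modules with boundary}\label{s3}

\subsection{}
The key construction is the following. For a finite reflection group, the derivation that appears is a multiple of the first order term of the Dunkl Laplacian on invariants.

\begin{prop}\label{pmove}
If $V$ has boundary, then some automorphism of the variety $Z$ does not fix $o$.
\end{prop}

\begin{proof}
For $r$ in $R$, the gradient $\nabla r\colon V\to V$ is $L$-equivariant. So $\partial_r(s):=\langle\nabla r,\nabla s\rangle$ defines a derivation of $R$. Moreover $\nabla r$ maps $V^A$ to itself for every subgroup $A$. By (F2), $\partial_r$ therefore preserves the ideal of the closure of each stratum (compare \cite{S80}).

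Conjugation permutes the strata. By Lemma \ref{ldiv},(ii), there is a homogeneous $f$ in $R$ whose zero set is a nonempty union of closures of strata of codimension one. Along each of them, $\partial_r(f)$ vanishes to at least the same order as $f$. Since $R$ is normal, $\partial_r(f)/f$ is in $R$. Hence
$$D(r):=\frac{\langle\nabla f,\nabla r\rangle}{f}$$
defines a derivation of $R$. It has degree $-2$, so it is locally nilpotent.

For $Q(v):=\langle v,v\rangle$, Euler's identity gives $D(Q)=2\deg f$. So the automorphism $\exp D$ sends $Q$ to $Q+2\deg f$, and it does not fix $o$.
\end{proof}

\begin{coro}\label{csmooth}
If $Z_{\rm np}$ is empty or has pure codimension one, then $R$ is a polynomial algebra.
\end{coro}

\begin{proof}
As $R$ is positively graded, it suffices to show that $Z$ is smooth. Argue by induction on $(\dim L,|L/L^0|)$, ordered lexicographically. We may assume that $V^L=0\neq V$.

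The hypothesis passes to slices, and nonzero vectors have proper stabilizers. So $Z$ is smooth away from $o$. Since $o$ is not principal, $V$ has boundary, and $Z$ is smooth at $o$ by Proposition \ref{pmove}.
\end{proof}

\subsection{}
We now show that the singularity at $o$ can be realized by a smaller \emph{connected} group.

\begin{prop}\label{pred}
Let $G$ be connected, and let $V$ be an orthogonal $G$-module with boundary such that $V^G=0$. There are a connected reductive group $G'$ and an orthogonal $G'$-module $N$ such that $\dim G'<\dim G$, $\df N\leq\df V$, and the completed local rings of $V\q G$ and $N\q G'$ at $o$ are isomorphic.
\end{prop}

\begin{proof}
By Proposition \ref{pmove} and (F2), the completed local ring $A$ of $Z$ at $o$ is isomorphic to that of $N\q L$ at $o$, for a slice $N$ whose group $L$ is a proper subgroup of $G$. If $N$ has boundary, apply the same argument to the complement of $N^L$ in $N$. The groups decrease strictly, so after finitely many steps we may assume that $N$ has no boundary. By Lemma \ref{ldef}, $\df N\leq \df V$.

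Set $G':=L^0$, and let $A'$ be the completed local ring of $N\q G'$ at $o$. It is a normal domain, finite over $A$. We show that $A'=A$.

By Lemma \ref{lnb},(i), $L$ acts freely, modulo its kernel, over the principal stratum. So $N\q G'\to N\q L$ is \'etale over this stratum, whose complement has codimension at least two. By purity of the branch locus, $\Spec A'\to\Spec A$ is \'etale over the regular locus of $\Spec A$.

Let $\widehat S$ be the completion of $\C[V]$ at $0$, and let $U\subset\Spec\widehat S$ be the preimage of that regular locus. By Lemma \ref{ldiv},(i), the complement of $U$ has codimension at least two. By the Zariski--Nagata theorem \cite[Exp.~X]{SGA}, every finite \'etale cover of $U$ extends to $\Spec\widehat S$, and hence is trivial. A section of the pull-back of $\Spec A'$ to $U$ gives a morphism of $A$-algebras
$$A'\longrightarrow\Gamma(U,\mathcal O_U)=\widehat S .$$
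It is injective, because $A'$ is a domain that is finite over $A$. Its image is algebraic over $A$, so it is killed by the derivations coming from $\g$. Since $G$ is connected, $\widehat S^{\g}=A$, whence $A'=A$.
\end{proof}

\section{The Chevalley involution and proof of Theorem \ref{tB}}\label{s4}

From now on, $G$ is connected, with maximal torus $T$ and Weyl group $W$, and $V$ is an orthogonal $G$-module with generic stabilizer $H$. Let $\theta$ be a Chevalley involution of $G$, that is, an automorphism with $\theta^2=1$ and $\theta(t)=t^{-1}$ for $t$ in $T$. Call $\sigma\in\mathrm O(V)$ \emph{adapted} if
$$\sigma^2=1,\qquad \sigma(gv)=\theta(g)\sigma(v)\quad (g\in G,\ v\in V),\qquad \sigma|_{V^T}=1 .$$
Then $\widetilde G:=G\rtimes\mathbb Z/2\mathbb Z$ acts orthogonally on $V$, and $\sigma$ acts on $Z=V\q G$. Since $\sigma$ exchanges opposite weight spaces and $\theta$ exchanges opposite root spaces,
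\begin{equation}\label{eminus}
\dim V^{-\sigma}=n(V),\qquad \dim\g^{-\theta}=b(G).
\end{equation}
Here the exponents $-\sigma$ and $-\theta$ denote the eigenspaces for the eigenvalue $-1$.

\subsection{}
The delicate condition is the one on $V^T$. For the similar question about the longest element of $W$, see \cite{LS}.

\begin{lemma}\label{lsigma}
If $e(V)\leq1$, then $V$ has an adapted involution.
\end{lemma}

\begin{proof}
For an irreducible module $U$, there is an isomorphism $C\colon U\to U^*$ such that $C(gx)=\theta(g)C(x)$, and it is unique up to a scalar. It is symmetric, since it does not vanish on the pair formed by a highest weight vector with itself. On $U\oplus U^*$, set $\sigma(x,\xi):=(C^{-1}\xi,Cx)$. If $U$ is orthogonal, identify $U^*$ with $U$ and take for $\sigma$ a multiple of $C$ whose square is $1$.

In both cases $\sigma$ is an orthogonal involution compatible with $\theta$. The module $V$ is an orthogonal sum of modules of these two kinds, and irreducible symplectic modules have no zero weight. So it suffices to prove the following: if $U$ is an irreducible constituent of $V$ with $U^T\neq0$, then $U$ is self-dual and $C$ is a scalar on $U^T$. The center of $G$ acts trivially on $U$. So $U$ is a tensor product of irreducible modules $U_i$ of the simple factors $G_i$, each having a zero weight, and it suffices to treat each nontrivial $U_i$.

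Let $\Phi$ be the root system of $G_i$ and let $r$ be its rank. Let $\Phi_s$ be the set of short roots, with $\Phi_s=\Phi$ in the simply laced case. Set $U_i':=U_i$ if $U_i$ is self-dual, and $U_i':=U_i\oplus U_i^*$ otherwise. Let $S\subset T$ be the maximal torus of the product of the connected center and the other simple factors. The $G_i$-module $V^S$ contains $U_i'$, and $e(V^S)\leq1$ by Lemma \ref{ladd}. By \eqref{eexc}, $n(U_i')\leq b(G_i)+1$. In other words,
\begin{equation}\label{ecount}
U_i' \text{ has at most } |\Phi|+2r+2 \text{ nonzero weights, counted with multiplicities.}
\end{equation}

The short roots are weights of $U_i$. Suppose that they have multiplicity at least two in $U_i'$. Then $r\geq2$ and the highest weight $\lambda$ of $U_i$ is not a root. Note that $|\Phi_s|\geq2r$ and $|W\lambda|\geq3$. If all roots are weights of $U_i$, then $U'_i$ has at least $|\Phi|+|\Phi_s|+3$ nonzero weights, contrary to \eqref{ecount}.

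Otherwise $\Phi$ has type $\mathbf C_r$ with $r\geq3$. Indeed, in types $\mathbf B$, $\mathbf F_4$ and $\mathbf G_2$, the short dominant root is the only nonzero dominant element of the root lattice that does not dominate the highest root. In type $\mathbf C_r$ we have $2|\Phi_s|+3=|\Phi|+2r(r-2)+3$, and this again contradicts \eqref{ecount}.

So $U_i$ is self-dual, and short roots have multiplicity one. For $\beta$ in $\Phi_s$, the $\mathfrak{sl}_2$-module $\bigoplus_{j\in\mathbb Z}(U_i)_{j\beta}$ has exactly one nontrivial irreducible summand. Its zero weight line $\ell_\beta=\g_{-\beta}(U_i)_\beta=\g_\beta(U_i)_{-\beta}$ is stable under $C$.

These lines span $U_i^T$. Indeed, a zero weight vector of $U_i^*$ vanishing on all of them is killed by the short root spaces, and these generate $\g_i$. Finally, $W$ permutes the lines $\ell_\beta$ transitively. It commutes with $C$ on $U_i^T$, because $\theta(x)\in xT$ for $x$ in $N_G(T)$. Hence $C$ is a scalar on $U_i^T$.
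\end{proof}

\subsection{}
We next study the fixed point set $Z^\sigma$.

\begin{lemma}\label{lfix}
Let $\sigma$ be an adapted involution of $V$.

{\rm(i)} The subset $\pi(V^\sigma)$ of $Z^\sigma$ has codimension at most $e(V)$ in $Z$.

{\rm(ii)} If $e(V)=0$, then $\pi(V^\sigma)=Z$. Moreover a generic $v$ in $V^\sigma$ is principal, and $\theta=-1$ on a Cartan subalgebra of $\g_v$.

{\rm(iii)} If $e(V)\leq1$ and $\sigma$ acts nontrivially on $Z$, then $Z^\sigma$ has pure codimension one, and $R=R^\sigma\oplus\delta R^\sigma$ for some homogeneous $\delta$ with $\sigma\delta=-\delta$.
\end{lemma}

\begin{proof}
(i) and (ii). Set $K:=(G^\theta)^0$, a group of dimension $u(G)$. Let $v$ be a principal vector of the orthogonal $K$-module $V^\sigma$. By (F3) for $\widetilde G$, the set $\pi(V^\sigma)$ is closed of dimension $\dim V^\sigma\q K$, and $v$ is polystable for $G$. By (F4),
$$\dim\g_v^\theta\geq u(G_v)\geq u(H).$$
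Therefore
$$\dim\pi(V^\sigma)=\dim V-n(V)-u(G)+\dim\g_v^\theta\;\geq\;\dim V-n(V)-u(G)+u(H)=d-e(V).$$
If $e(V)=0$, all these inequalities are equalities, and (ii) follows from (F4).

(iii) By (i), the union $Y$ of the components of $Z^\sigma$ of codimension one is not empty. Let $\delta$ be a reduced equation of the union of the prime divisors of $V$ lying over $Y$. This hypersurface is conical and stable under $\widetilde G$. It is also stable under the conjugation given by (F1) for $\widetilde G$. So $\delta$ is a homogeneous semi-invariant whose character equals its inverse. Since $G$ is connected, $\delta$ is in $R$, and $\sigma\delta=\pm\delta$.

The zero set of $\delta$ in $Z$ is $Y$, because each component of $Y$ is dominated by a prime divisor of $V$. As $\delta$ is reduced on $V$, it vanishes to order one along each component of $Y$. At a generic point of such a component, $Z$ is smooth and $\sigma$ is a reflection, so $\sigma$-invariant functions vanish there to even order. Hence $\sigma\delta=-\delta$.

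It follows that $\delta$ vanishes on $Z^\sigma$, so that $Z^\sigma=Y$. Every anti-invariant element of $R$ vanishes on $Y$, and is therefore divisible by $\delta$ in the normal ring $R$.
\end{proof}

\subsection{}
For $g$ in $T$, denote by $G^g$ the identity component of the centralizer of $g$. It contains $T$, and $V^g$ is an orthogonal $G^g$-module.

\begin{lemma}\label{lsector}
Let $\Gamma$ be $G$, or the group $\widetilde G$ defined by an adapted involution. Consider a stratum of $V\q\Gamma$ that is dense in a component of the nonprincipal locus of codimension $c\geq2$. Suppose that, for a polystable $v$ over it, $L:=G_v$ acts nontrivially on the slice. Then $e(V)\geq1$.

If $e(V)=1$, then after replacing $v$ by a $G$-conjugate there is $g$ in $L\cap T$ with the following properties:
\begin{itemize}
\item[(a)] $v$ is a principal vector of the $G^g$-module $V^g$, and $\dim V^g\q G^g=d-c$;
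\item[(b)] $e(V^g)=0$ and $\rk\lf^g=\rk\lf$.
\end{itemize}
\end{lemma}

\begin{proof}
Write the slice as $N=N^{\Gamma_v}\oplus N'$, and let $\overline L$ be the image of $L$ in $\mathrm{GL}(N')$. By Lemma \ref{lfree}, the kernel of $L\to\overline L$ is conjugate to $H$, and $\rk\overline L\leq1$.

Choose a semisimple $g$ in $L$ that acts nontrivially on $N'$, and choose it in $L^0$ if $\overline L$ is infinite. After conjugation, $g$ is in $T$. By Lemma \ref{lfree},(ii), $N^g=N^{\Gamma_v}$. This is the slice of $V^g$ at $v$, whence (a). From the definition of the excess we get
$$2e(V)-2e(V^g)=c+\rk H-\rk\lf^g\geq c-\rk\overline L\geq1 .$$
By Lemma \ref{ladd},(iii), $e(V)\geq1$.

If $e(V)=1$, then $e(V^g)=0$ and $c+\rk H-\rk\lf^g=2$. When $\overline L$ is finite, $\rk H=\rk\lf$, and $c\geq2$ forces $\rk\lf^g=\rk\lf$. When $\overline L$ is infinite, this equality holds because $g$ is in $L^0$.
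\end{proof}

\begin{coro}\label{cpos}
A nontrivial orthogonal $G$-module without boundary has excess at least one.
\end{coro}

\begin{proof}
Apply Lemma \ref{lsector} with $\Gamma=G$ to a component of $Z_{\rm np}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
Let $\sigma$ be given by Lemma \ref{lsigma}, and set $\Gamma:=\widetilde G$. By Corollary \ref{csmooth} and Lemma \ref{lfix},(iii), it suffices to show that the nonprincipal locus of $V\q\Gamma$ has no component of codimension $c\geq2$. Suppose that it has one. Let $v$ be a polystable vector over the stratum that is dense in this component, and let $N=N^{\Gamma_v}\oplus N'$ be its slice.

Assume first that $L:=G_v$ acts trivially on $N$. Then $\Gamma_v/L$ has order two and acts on $N'$ by $-1$. So $\pi(v)$ is a smooth point of $Z$ at which $Z^\sigma$ has codimension $c$. This contradicts Lemma \ref{lfix},(iii).

So $L$ acts nontrivially on $N$, and $e(V)=1$. Let $g$ and $\overline L$ be as in Lemma \ref{lsector} and its proof. The image of $V^g$ in $V\q\Gamma$ is irreducible of dimension $d-c$, and it contains the image of $V^{\Gamma_v}$. It is therefore the closure of our stratum.

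Since $\theta(g)=g^{-1}$, the involution $\sigma$ restricts to an adapted involution of the $G^g$-module $V^g$, which has excess zero. Let $w$ be generic in $V^g\cap V^\sigma$. By Lemma \ref{lfix},(ii), $w$ is principal in $V^g$, it lies over our stratum, and $\theta=-1$ on a Cartan subalgebra of $\g_w\cap\g^g$. By (a) and (b),
$$\rk(\g_w\cap\g^g)=\rk\lf^g=\rk\lf=\rk\g_w .$$
So $\theta=-1$ on a Cartan subalgebra of $\g_w$, and $\dim\g_w^{-\theta}=b(L)$.

The slice at $w$ is isomorphic to $N$, and $\sigma$ belongs to $\Gamma_w$. By \eqref{eminus} and \eqref{eexc}, the eigenvalue $-1$ of $\sigma$ on this slice has multiplicity
$$n(V)-b(G)+b(L)=e(V)+b(L)-b(H)=1+b(\overline L).$$
This number is positive, and it is smaller than $\dim N'=c+\dim\overline L$. So $\sigma$ acts on $N'$ nontrivially and with a nonzero fixed vector, contrary to Lemma \ref{lfree},(ii).
\end{proof}

\section{Modules without boundary and proof of Theorem \ref{tA}}\label{s5}

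In general the excess can be larger than the defect (cf.\ Example \ref{exgap}). The aim of this section is the following statement.

\begin{prop}\label{pnb}
If $V$ has no boundary and $\df V\leq1$, then $e(V)\leq1$.
\end{prop}

In Subsections \ref{s51}--\ref{s53}, $(G,V)$ is a counterexample with $\dim G$ minimal. We may assume that $V$ is faithful and that $V^G=0$. Then $H=1$ by Lemma \ref{lnb}. Set $e:=e(V)\geq2$ and $r:=\rk G$.

\subsection{Constraints on the weights}\label{s51}
Let $v$ be a nonzero polystable vector with $\dim G_v>0$. Its slice $N$ is a faithful $G_v^0$-module without boundary and of defect at most one. By minimality and Corollary \ref{cpos}, $e(N)=1$. So Lemma \ref{ladd},(ii) gives
\begin{equation}\label{eS}
e(V^S)=e-1\quad\text{for every subtorus $S\neq1$ of $T$ such that $V^S\neq0$.}
\end{equation}
Since $e(V^T)=0$, it follows that $V^T=0$.

A \emph{weight line} is a line spanned by a weight of $V$ in the real vector space generated by the characters of $T$. Let $F$ be a subspace spanned by weights. Denote by $k_F$ the number of weight lines in $F$, and by $\rho_F$ the number of positive roots in $F$ that lie on no weight line. Write $k$ and $\rho$ when $F$ is the whole space. For a weight line $\ell$, let $2n_\ell$ be the number of weights on $\ell$, counted with multiplicities. Set $\varepsilon_\ell:=1$ if $\ell$ contains a root, and $\varepsilon_\ell:=0$ otherwise.

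Let $S$ be the identity component of the common kernel of the weights in $F$, and let $H_F$ be a generic stabilizer of $V^S$ in $G^S/S$. Formula \eqref{eexc} reads
$$e(V^S)=\sum_{\ell\subset F}(n_\ell-\varepsilon_\ell)-\rho_F-\dim F+b(H_F).$$
If $F$ is a line, then $H_F$ is finite because $V^T=0$. Applying \eqref{eS} to lines and planes, we obtain
\begin{align}
n_\ell=e+\varepsilon_\ell,\qquad (k-1)e&=\rho+r &&\text{if } r\geq2,\label{etotal}\\
(k_F-1)e&\leq\rho_F+1 &&\text{if } r\geq3 \text{ and } \dim F=2.\label{eplane}
\end{align}

Let $\lambda$ be a nontrivial one-parameter subgroup of $T$. Denote by $n_\lambda(V)$ and $u_\lambda(G)$ the numbers of weights of $V$, with multiplicities, and of roots of $G$ that are positive on $\lambda$. Apply Lemma \ref{ladd} to $S:=\lambda(\C^*)$. The resulting slice $N$ has excess at least one, and $n_\lambda(N)=n(N)$ by assertion (i) of that lemma. Since $V\simeq N\oplus\g/\g_v$ as $G_v$-modules,
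\begin{equation}\label{elambda}
n_\lambda(V)-u_\lambda(G)=n(N)-u_\lambda(G_v)\geq n(N)-u(G_v)=e(N)+\rk G_v\geq2 .
\end{equation}

Finally, suppose that no weight and no root vanishes on $\lambda$. Let $V_+$ be the sum of the weight spaces that are positive on $\lambda$, and let $B$ be the Borel subgroup whose roots are positive on $\lambda$. The morphism $G\times_BV_+\to V$ has its image in $\Nc(V)$. If $\phi$ is the dimension of a generic fiber over this image, then
\begin{equation}\label{ephi}
\df V\geq n(V)+u(G)-\phi-\dim G=e-\phi .
\end{equation}
Here $\phi\leq u(G)$, with strict inequality unless $V_+$ is $G$-stable. In each case below, either the equations above have no solution, or $\phi\leq e-2$ for some $\lambda$.

\subsection{Rank at most two}\label{s52}
If $G$ is a torus, then $\phi=0$. If $G$ has exactly one positive root $\alpha$, take $\lambda$ close to the direction of $\alpha^\vee$. Then $V_+$ is not $G$-stable, and again $\phi=0$. There remain the semisimple groups of rank two, for which $(k-1)e=\rho+2$.

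\emph{Type $\mathbf A_1\times\mathbf A_1$.} The weight lines containing no root come in pairs, so $k\equiv\rho\pmod 2$. The only solutions are $(\rho,k,e)=(2,2,4)$ and $(0,2,2)$. In the first case $\phi\leq2=e-2$. In the second, $V$ is the sum of a module of the first factor and a module of the second, so $\phi=0$.

\emph{Type $\mathbf A_2$.} Here $k\geq3$ and $\rho+2$ is $2$ or $5$, so there is no solution.

\emph{Type $\mathbf C_2$.} As $V^T=0$, all constituents of $V$ are symplectic. So they have even multiplicities, and every $n_\ell$ is even. The long roots lie on weight lines, so $e$ is odd by \eqref{etotal}. Since $k$ and $\rho$ are even, there is no solution.

\emph{Type $\mathbf G_2$.} Every nonzero module has a zero weight, contrary to $V^T=0$.

\subsection{Rank at least three}\label{s53}

\begin{lemma}\label{lrefl}
Any two distinct weight lines are exchanged by a reflection of $W$, and $e$ is $2$ or $3$. If some plane spanned by weights contains only one positive root, then $e=2$.
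\end{lemma}

\begin{proof}
Let $F$ be the plane spanned by the two lines. By \eqref{eplane}, $\rho_F\geq1$. The roots in $F$ do not form a system of type $\mathbf G_2$, since $V^T=0$.

In type $\mathbf A_1$, \eqref{eplane} gives $k_F=2$ and $e=2$. The root lies on neither weight line, and it is orthogonal to at most one of them. So its reflection exchanges them.

In type $\mathbf A_1\times\mathbf A_1$, we get $k_F=2$ and $e\leq3$. One of the weight lines contains no root, so the reflections move it to the other one.

In type $\mathbf A_2$, we have $k_F\geq3$, whence $k_F=3$ and $e=2$. The three reflections act on the three lines as transpositions.

In type $\mathbf B_2$, $k_F$ is even, whence $k_F=2$. The two weight lines contain the roots of one length, and the reflections in the other roots exchange them. Here $\rho_F=2$, so $e\leq3$.
\end{proof}

Every irreducible module has a minuscule weight, that is, a weight whose pairing with each coroot is $0$ or $\pm1$. So the weight lines are the lines through a single orbit $W\mu$, with $\mu$ dominant, minuscule and nonzero. Since $V$ is faithful, $W\mu$ spans the whole space. We use the list of minuscule weights in \cite[Ch.~VIII, \S7]{Bou}.

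\begin{lemma}\label{llist}
We have $e=2$, and $G$ has type $\mathbf B_5$, $\mathbf A_1\times\mathbf B_3$ or $\mathbf A_1\times\mathbf A_1\times\mathbf A_1$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is simple. Up to diagram automorphisms, the possibilities are as follows.
$$\begin{array}{l|c|c}
(G,\mu)&k&\rho+r\\ \hline
(\mathbf A_r,\varpi_1)&r+1&r(r+3)/2\\
(\mathbf A_3,\varpi_2),\ (\mathbf A_5,\varpi_3)&3,\ 10&9,\ 20\\
(\mathbf A_r,\varpi_j),\text{ all other cases}&\geq r(r+1)/2&r(r+3)/2\\
(\mathbf B_r,\varpi_r)&2^{r-1}&r(r+1)\\
(\mathbf C_r,\varpi_1),\ (\mathbf D_r,\varpi_1)&r&r^2\\
(\mathbf D_5,\varpi_5),\ (\mathbf D_6,\varpi_6)&16,\ 16&25,\ 36\\
(\mathbf D_r,\varpi_r),\ r\geq7&\geq2^{r-2}&r^2\\
(\mathbf E_6,\varpi_1),\ (\mathbf E_7,\varpi_7)&27,\ 28&42,\ 70
\end{array}$$
The equation $(k-1)e=\rho+r$, with $r\geq3$ and $e\in\{2,3\}$, has two solutions: $(\mathbf A_3,\varpi_1)$ with $e=3$, and $(\mathbf B_5,\varpi_5)$ with $e=2$. In the first, a plane spanned by two weights contains only one positive root, so Lemma \ref{lrefl} excludes it.

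Now suppose that $G$ is not simple. Its center has dimension at most one. The weight $\mu$ has a nonzero component on each simple factor, and also on the center if the center is infinite. By Lemma \ref{lrefl},
\begin{equation}\label{eorbit}
\text{every element of $W\mu$ is $\pm\mu$ or $\pm s_\alpha\mu$ for some root $\alpha$.}
\end{equation}
If $-\mu\notin W\mu$, only the signs $+$ occur. Then $G$ has only one simple factor, and it is locally isomorphic to $\C^*\times G'$ with $G'$ simple.

If $-\mu\in W\mu$, then $G$ is semisimple with $s\geq2$ factors. The orbits of the components of $\mu$ have even cardinalities $m_1,\dots,m_s$, and \eqref{eorbit} gives
$$m_1\cdots m_s\leq2\Bigl(1+\sum_i(m_i-1)\Bigr).$$
So either $s=3$ and $m_1=m_2=m_3=2$, or $s=2$ and one of the $m_i$ is $2$. In the first case $G$ has type $\mathbf A_1\times\mathbf A_1\times\mathbf A_1$, and $e=2$ by \eqref{etotal}. In the second, $G$ is locally isomorphic to $\mathrm{SL}_2\times G'$ with $G'$ simple.

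It remains to treat $\C^*\times G'$ and $\mathrm{SL}_2\times G'$, where $\rk G'\geq2$. Let $\mu'$ be the component of $\mu$ on $G'$, and let $m$ be the cardinality of its orbit. Then $k=m$. Take a root $\alpha$ of $G'$ that is neither orthogonal nor proportional to $\mu'$. The plane spanned by $\mu$ and $s_\alpha\mu$ contains no root other than $\pm\alpha$, so $e=2$. No weight line contains a root, and \eqref{etotal} becomes
$$2m-b(G')=3\quad\text{for }\C^*\times G',\qquad 2m-b(G')=4\quad\text{for }\mathrm{SL}_2\times G'.$$

By \eqref{eorbit}, each element of the orbit of $\mu'$ is $\mu'$ or some $s_\alpha\mu'$, except that $-\mu'$ is also allowed for $\mathrm{SL}_2\times G'$. Up to diagram automorphisms, the minuscule weights with this property are $(\mathbf A_l,\varpi_1)$ and $(\mathbf C_l,\varpi_1)$ with $l\geq2$, and, for $\mathrm{SL}_2\times G'$ only, $(\mathbf D_l,\varpi_1)$ with $l\geq3$ and $(\mathbf B_3,\varpi_3)$. The corresponding values of $2m-b(G')$ are
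$$2l+2-\tfrac12l(l+3)\leq1,\qquad 3l-l^2\leq2,\qquad 4l-l^2\leq3,\qquad 4 .$$
Only type $\mathbf A_1\times\mathbf B_3$ is left.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pnb}]
We exclude the three types of Lemma \ref{llist}. In each of them, $n_\ell=2$ for every weight line.

For $\mathbf B_5$ and $\mathbf A_1\times\mathbf B_3$, let $\lambda$ be the coroot of a long root of the factor $\mathbf B_l$. Then $u_\lambda(G)=4l-5$ equals $15$ and $7$ respectively. The number of weight lines on which $\lambda$ does not vanish is $8$ and $4$ respectively, so $n_\lambda(V)$ equals $16$ and $8$. This contradicts \eqref{elambda}.

For $\mathbf A_1\times\mathbf A_1\times\mathbf A_1$, all weights of $V$ are proportional to $(\pm1,\pm1,\pm1)$. So $V$ is the sum of two copies of $\C^2\otimes\C^2\otimes\C^2$. Choose $\lambda$ so that the weights of $V_+$ are those with at least two signs $+$. Identify each weight space with the multiplicity space $\C^2$. Let $v\in V_+$ have components $y_1,y_2,y_3$ of weights $(-,+,+)$, $(+,-,+)$, $(+,+,-)$, with $y_1,y_2,y_3$ pairwise linearly independent.

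Let $f_1,f_2,f_3$ be the negative root vectors. The components of $(x_1f_1+x_2f_2+x_3f_3)v$ outside $V_+$ are
$$x_1y_2+x_2y_1,\qquad x_1y_3+x_3y_1,\qquad x_2y_3+x_3y_2 .$$
They all vanish only if $x_1=x_2=x_3=0$. So the differential of $G\times_BV_+\to V$ at $[1,v]$ is injective, and $\phi=0$. By \eqref{ephi}, $\df V\geq2$, a contradiction.
\end{proof}

\subsection{}
We can now conclude.

\begin{proof}[Proof of Theorem \ref{tA}]
The minimal number of generators of $R$ is the embedding dimension of $Z$ at $o$. So the hypersurface condition depends only on the completed local ring at $o$.

Argue by induction on $\dim G$. We may assume that $V^G=0$. If $V$ has boundary, apply Proposition \ref{pred} and the induction hypothesis. If it has none, then $e(V)\leq1$ by Proposition \ref{pnb}, and $R$ is generated by at most $d+1$ elements by Theorem \ref{tB}.
\end{proof}

\section{Consequences, examples and a remaining case}\label{s6}

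\subsection{Homogeneous spaces of complexity one}

\begin{proof}[Proof of Corollary \ref{cC}]
Let $c$ be the complexity of $M/G$ and let $H$ be a generic stabilizer of $\m$. By \cite{P90} (see also \cite[Section 1.2]{P24}),
$$\dim\m\q G=2c+\rk M-\rk H .$$
The centralizer of $T$ in $M$ has dimension at least $\rk M$, so $\dim\m^T\geq\rk M-\rk G$. Hence
$$2e(\m)=2c+\rk M-\rk G-\dim\m^T\leq2c ,$$
and Theorem \ref{tB} applies when $c=1$.
\end{proof}

\begin{rema}
The algebra of $M$-invariant differential operators on $M/G$ has associated graded algebra $\C[\m]^G$. So in complexity one it is generated by at most $l+3$ operators, where $l=\rk M-\rk H$ is the rank of $M/G$.
\end{rema}

\subsection{Examples}
Denote by $V_j$ the $\mathrm{SL}_2$-module of binary forms of degree $j$.

\begin{example}
The orthogonal modules $V_6$, $V_4\oplus V_2$ and $3V_2$ have excess one. Theorem \ref{tB} explains the shape of their classical rings of invariants. The basic degrees of $R^\sigma$ are $(2,4,6,10)$, $(2,2,3,3,4)$ and $(2,2,2,2,2,2)$ respectively. The element $\delta$ is the skew invariant, of degree $15$, $6$ and $3$.
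\end{example}

\begin{example}\label{exgap}
The sum of four copies of the standard module of $\mathrm{SO}_8$ has defect zero and excess four. It has boundary, in accordance with Proposition \ref{pnb}. So Theorem \ref{tA} does not follow from Theorem \ref{tB} alone.
\end{example}

\begin{example}
Connectedness cannot be dropped in Theorem \ref{tA}: the group $\{\pm1\}$ acts orthogonally on $\C^3$ with defect zero, and its invariants need six generators. The bound on the defect cannot be relaxed either: the orthogonal module $V_8$ has defect two, and its invariants have dimension six and need nine generators.
\end{example}

\subsection{A remaining case}\label{s63}
We have not proved Conjecture \ref{cA} for self-dual modules in which some irreducible symplectic module has odd multiplicity. The main obstacle is Proposition \ref{pmove}, which needs a symmetric form: the symplectic gradient of $f$ is tangent to the zero set of $f$, and it gives no derivation moving the vertex.

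\end{document}
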